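\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A compactness theorem for dDT connections]{A compactness theorem for deformed Donaldson--Thomas connections}
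\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{gauge theory, minimal connections, deformed Donaldson--Thomas connections, $\eps$-regularity, compactness}
\subjclass[2020]{53C07, 58E15, 35B65}

\begin{abstract}
Minimal connections are the critical points of the mirror volume functional on a Hermitian line bundle. Deformed Donaldson--Thomas (dDT) connections for a closed $G_2$-structure are calibrated minimizers of this functional.

(1) We prove that a sequence of dDT connections with curvature bounded in $L^3$, the natural space for this cubic equation, subconverges smoothly off a closed null set and loses no volume. Every weak solution with curvature in $L^3$ is smooth almost everywhere. These results concern the branch of the equation through the flat connections, which is the only branch on compact manifolds with holonomy $G_2$.

(2) We prove an $\eps$-regularity theorem for minimal connections in every dimension $n\ge3$, under an $L^p$ bound on the curvature with $p>n-1$. No minimizing or stability property is assumed. For dDT connections $p=3$ suffices.

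(3) For $p>n$ we extend the compactness theorem to all calibrated connections, including ${\rm Spin}(7)$-dDT connections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a Hermitian line bundle $L$ over an oriented Riemannian manifold $(X,g)$ of dimension $n\ge3$. For a Hermitian connection $\nabla$, we write $F$ for $-\ii$ times its curvature, so that $F$ is a real closed 2-form. The \textbf{volume} of $\nabla$ is
\[
V(\nabla)=\int_Xv_g(F)\,\vol_g,\qquad v_g(F)=\sqrt{\det(\id+F^\sharp)}=|e^F|_g,
\]
where $e^F=\sum_kF^k/k!$. Its critical points are the \textbf{minimal connections} of \cite{KY,Kaw}. They correspond to minimal submanifolds under the real Fourier--Mukai transform.

Suppose that $n=7$ and that $g$ is induced by a closed $G_2$-structure $\varphi$, and put $\psi=*\varphi$. A \textbf{deformed Donaldson--Thomas (dDT) connection} \cite{LL} is a solution of
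\begin{equation}\label{eq:ddt}
F\wedge\psi=\tfrac16F^3 .
\end{equation}
Kawai and Yamamoto \cite[Theorem 5.1]{KY} proved the pointwise inequality
\begin{equation}\label{eq:assoc}
\left|1-\tfrac12\la F^2,\psi\ra\right|\le v_g(F),
\end{equation}
with equality exactly when \eqref{eq:ddt} holds. Hence dDT connections minimize $V$. We call a dDT connection \textbf{principal} if $1-\frac12\la F^2,\psi\ra>0$. For a smooth solution this sign is locally constant. On a compact torsion-free $G_2$-manifold with $b^1=0$, harmonic 2-forms lie in $\Lambda^2_{14}$, so $\int_XF^2\wedge\varphi\le0$ (see \cite[Chapter 10]{Joy}). Thus every smooth dDT connection on a compact manifold with holonomy $G_2$ is principal.

\subsection*{Motivation}
One would like to compactify the moduli space of dDT connections and use it to define an invariant. For Yang--Mills connections, compactness follows from a monotonicity formula and an $\eps$-regularity theorem \cite{Pri,Uhl,Nak,Tia}. Kawai \cite{Kaw} proved monotonicity formulas for minimal connections, and left $\eps$-regularity and compactness as open problems. As he explains in \cite[Remark 1.7]{Kaw}, the natural Laplacian of a minimal connection is not uniformly elliptic, and his formulas do not have the power of the radius that a mean value inequality requires.

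The general regularity theories do not cover this problem. Allard's theorem \cite{All} depends on a scale-invariant monotonicity formula. Partial regularity for quasiconvex integrals \cite{Eva} is known for differential forms with standard growth \cite{CG,LR}, and for gradients with $(p,q)$-growth when $q<\min\{np/(n-1),p+1\}$ \cite{GK}. In dimension seven, however, $v_g$ grows linearly in some directions and cubically in others. In the K\"ahler case there is a scalar potential, so the maximum principle and Savin's small perturbation theorem \cite{Sav} are available; see also \cite{BD,WWZ} for $W^{2,p}$ solutions of the complex Monge--Amp\`ere equation. These tools do not apply to the system \eqref{eq:ddt}.

\subsection*{Main Results}
The smallest exponent $p$ for which $F\in L^p$ guarantees that $F^3$ is integrable is $p=3$. So the natural weak solutions of \eqref{eq:ddt} are the connections of class $W^{1,3}$. For these, the equation and the sign condition are imposed almost everywhere. In dimension seven such a connection need not be bounded in any gauge.

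\begin{theorem}\label{main:cpt}
Let $X$ be a compact 7-manifold, and let $\varphi_k$ be closed $G_2$-structures converging smoothly to a $G_2$-structure $\varphi$. Let $\nabla_k$ be a principal dDT connection for $\varphi_k$ on $L$, of class $W^{1,3}$, and suppose that
\[
\sup_k\int_X|F_k|^3\,\vol_g<\infty .
\]
After passing to a subsequence and applying gauge transformations, there are a principal dDT connection $\nabla$ for $\varphi$ of class $W^{1,3}$ and a closed set $Z$ of measure zero such that the following hold.
\begin{enumerate}
\item $\nabla_k\to\nabla$ in $W^{1,s}$ for all $s<3$, and $v_{g_k}(F_k)\to v_g(F)$ in $L^1(X)$.
\item Near any compact subset of $X\setminus Z$, the connections $\nabla_k$ are smooth for large $k$ and converge to $\nabla$ in $C^\infty$.
\end{enumerate}
In particular, every principal dDT connection of class $W^{1,3}$ is, up to gauge, smooth off a closed set of measure zero.
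\end{theorem}

Thus the part of the moduli space of weak principal solutions on which $\int|F|^3\le\Lambda$ is compact in the $W^{1,s}$ topology. In contrast with the Yang--Mills case, no energy is lost in the limit.

The proof rests on an $\eps$-regularity theorem near an arbitrary constant principal solution (Theorem \ref{thm:G2}). Near a flat connection we can also treat minimal connections that are not calibrated.

\begin{theorem}\label{main:eps}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\nabla$ is a smooth minimal connection and $p>n-1$.
\item[(b)] $\nabla$ is a dDT connection for a closed $G_2$-structure, either smooth or principal of class $W^{1,3}$, and $p=3$.
\end{enumerate}
For each $\Lambda>0$ there are $\eps,C>0$, depending only on $n,p,\Lambda$, with the following property. If $r\le r_0$ and
\[
\frac1{r^n}\int_{B_r(x)}|F|^p\,\vol_g\le\Lambda,\qquad
\frac1{r^n}\int_{B_r(x)}(v_g(F)-1)\,\vol_g\le\eps,
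\]
then $F$ is smooth on $B_{r/2}(x)$ and
\[
\sup_{B_{r/2}(x)}|F|^2\le\frac C{r^n}\int_{B_r(x)}(v_g(F)-1)\,\vol_g .
\]
Here $r_0>0$ is independent of $\nabla$ and locally uniform in $x$. For the standard structure on $\R^n$ we can take $r_0=\infty$.
\end{theorem}

For $n\ge4$ the $L^p$ hypothesis cannot be dropped (Appendix \ref{sec:ex}). Letting $r\to\infty$ gives a vanishing theorem.

\begin{corollary}
Let $\nabla$ and $p$ be as in Theorem \ref{main:eps}, on $\R^n$ with the standard structure. If $\int_{B_r}|F|^p=O(r^n)$ and $\int_{B_r}(v_g(F)-1)=o(r^n)$ as $r\to\infty$, then $\nabla$ is flat.
\end{corollary}

With a larger exponent, compactness holds for every calibration in the sense of Definition \ref{def:cal}. This includes the other branch of \eqref{eq:ddt} and the ${\rm Spin}(7)$-dDT equation.

\begin{theorem}\label{main:cal}
Let $X$ be compact and $p>n$. Let $\Psi_k$ be a calibration for $g_k$, and suppose that $(g_k,\Psi_k)\to(g,\Psi)$ smoothly. Then the conclusions of Theorem \ref{main:cpt}, with $p$ in place of $3$, hold for $\Psi_k$-calibrated connections of class $W^{1,p}$ whose curvatures are bounded in $L^p$. The limit is $\Psi$-calibrated.
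\end{theorem}

We now outline the proof. An $L^p$ bound does not pass to smaller scales, so we do not prove a decay estimate on shrinking balls. Instead we approximate $F$ on a fixed ball by regular closed forms, using Newton's method. This scheme converges to $F$ if a Caccioppoli inequality holds with an exponent greater than one. It uses no monotonicity formula.

To prove such an inequality for dDT connections in $L^3$ we need three ingredients.
\begin{itemize}
\item The excess of one principal solution $\beta$ over another $\beta_0$ can be measured by a linear function of $(\beta-\beta_0)^2$, with no cubic term (Proposition \ref{prop:quad}).
\item The square of a closed 2-form can be integrated over 4-dimensional cubes. So its Chern--Simons form has to be controlled only on 3-dimensional skeleta. This alone would give the result for $p>3$.
\item The stress-energy tensor of \cite{Kaw} prevents the curvature from concentrating on sets of dimension less than five (Lemma \ref{lem:content}). This gives $p=3$.
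\end{itemize}
The averaging over skeleta follows the idea of the deformation theorem of Federer and Fleming \cite{FF}. The third ingredient is an application of Serre's inequality \cite{Ser}; for general bounds of this kind on thin sets, see \cite{DGPR}. In Theorem \ref{main:eps} (a) we gain one dimension by working on a well-chosen sphere, as is done for $(p,q)$-growth problems in \cite{BS}.

\begin{remark}
The $L^3$ bound in Theorem \ref{main:cpt} is a hypothesis, and we do not derive it from the topology of $L$. We do not know the smallest admissible exponent, nor whether $Z$ has positive Hausdorff codimension. These questions remain on the way to an enumerative invariant.
\end{remark}

\subsection*{Organization of this paper}
Section \ref{sec:iter} sets up the iteration scheme. We apply it to minimal connections in Section \ref{sec:min}, to calibrated connections in Section \ref{sec:cal}, and to dDT connections with curvature in $L^3$ in Section \ref{sec:G2}. The compactness theorems are proved in Section \ref{sec:cpt}. Appendix \ref{sec:ex} shows that a volume bound cannot replace the $L^p$ bound in the local results.

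\subsection{Notation}\label{sec:not}
In Sections \ref{sec:iter}--\ref{sec:G2} we work on the unit ball $B_1\subset\R^n$. The metric $g$ is smooth and lies in a fixed small $C^2$ neighborhood of the Euclidean metric $g_0$. Balls, norms, inner products, Hodge stars and integrals are Euclidean unless marked with $g$. We write $a\approx b$ if $C^{-1}a\le b\le Ca$. For a 2-form $H$ we put $(\dv H)_j=\sum_i\partial_iH_{ij}$.

To \emph{rescale} by $r$ means to replace every coefficient function $f(y)$ of $g$, $F$, $\varphi$ or $\Psi$ by $f(ry)$. This preserves closedness and all the equations that we consider.

By \cite[\S4]{IL}, a closed 2-form $E\in L^p(B_r)$ with $1<p<\infty$ has a primitive $a\in W^{1,p}(B_r)$ such that
\begin{equation}\label{eq:prim}
|a(x)|\le C\int_{B_r}\frac{|E(y)|}{|x-y|^{n-1}}\,dy .
\end{equation}

\section{The excess and an iteration scheme}\label{sec:iter}

In this section we reduce $\eps$-regularity to a single inequality. For a 2-form $E$ set
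\[
w(E)=v_{g_0}(E)-1 .
\]
The \textbf{excess} of $F$ over a 2-form $P$ is $\int w(F-P)$. Let $H_g(\beta)$ be the Euclidean gradient of the function $\beta\mapsto v_g(\beta)\sqrt{\det g}$. A closed 2-form $F$ with $v_g(F)\in L^1$ is \textbf{weakly minimal} if $\dv H_g(F)=0$ in the sense of distributions. This is the Euler--Lagrange equation of $V$.

\begin{lemma}\label{lem:w}
Let $M\ge1$ and $|P|\le M$. The following hold with constants depending on $n$ and $M$.
\begin{enumerate}
\item $w(E)\approx|E|^2$ if $|E|\le M$, and $w(E)\approx v_g(P+E)$ if $|E|\ge1/M$.
\item $|E|\le C(w(E)^{1/2}+w(E))$ and $|E^k|\le Cw(E)$ for $k\ge2$. Moreover, $w(E+P)\le C(w(E)+|P|^2)$.
\item $|H_g(\beta)|\le Cv_g(\beta)$, and $|H_g(P+E)-H_g(P)-DH_g(P)E|\le Cw(E)$.
\item $\la DH_g(P)E,E\ra\ge c|E|^2$ if $E=\xi\wedge b$ for covectors $\xi,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v_{g_0}(E)^2=1+|E|^2+|E^2/2|^2+\cdots$, and multiplication by $e^P$ is a linear map with inverse $e^{-P}$. This gives (1), and (2) follows by treating small and large $E$ separately.

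The derivative of $e^\beta$ in the direction $E$ is $E\wedge e^\beta$, which bounds $H_g$. The second part of (3) follows from Taylor's theorem if $|E|\le1$, and from (1) otherwise.

If $E=\xi\wedge b\ne0$, then $e^{P+tE}=e^P+tE\wedge e^P$. This line misses the origin because its component of degree zero is $1$. Hence the norm has positive second derivative along it, and (4) follows by compactness.
\end{proof}

\begin{definition}\label{def:cacc}
Let $F_0$ be a constant 2-form. A 2-form $F$ on $B_1$ satisfies the \textbf{superlinear Caccioppoli inequality} at $F_0$, with constants $A,N\ge1$ and $\delta\in(0,1)$, if the following holds. Let $\frac12\le r-\ell<r\le1$, and let $P$ be a closed 2-form with $\|P-F_0\|_{C^{1,1/2}(B_r)}\le1/A$. Put
\begin{equation}\label{eq:m}
E=F-P,\qquad m=\int_{B_r}\bigl(|E|+w(E)\bigr)+\sup_{B_r}|\dv H_g(P)| .
\end{equation}
If $m\le1$, then
\begin{equation}\label{eq:cacc}
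\int_{B_{r-\ell}}w(E)\le A\,\ell^{-N}m^{1+\delta}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:iter}
Given $F_0,A,N,\delta,\Lambda$ and $q>1$, there are $\eps,C>0$ with the following property. Let $F$ be weakly minimal on $B_1$ and satisfy the superlinear Caccioppoli inequality at $F_0$ with these constants. Suppose that
\[
\|v_g(F)\|_{L^q(B_1)}\le\Lambda,\qquad \|g-g_0\|_{C^2}+\int_{B_1}w(F-F_0)\le\eps .
\]
Then $F$ is smooth on $B_{1/2}$ and
\begin{equation}\label{eq:est}
\|F-F_0\|^2_{C^{1,1/2}(B_{1/2})}\le C\left(\int_{B_1}w(F-F_0)+\|\dv H_g(F_0)\|^2_{C^{1/2}(B_1)}\right).
\end{equation}
All derivatives of $F$ on $B_{1/4}$ are bounded in terms of the given constants and the derivatives of $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear equation.}
Put $\sigma=\delta/4$ and define $s\in(1,2)$ by $1/s=1-\sigma+\sigma/q$. Let $\mathsf a_0=DH_{g_0}(F_0)$. By Lemma \ref{lem:w} (4), for $\xi\neq0$ and $f\in\Lambda^2$ there is a unique $\Pi(\xi)f\in\xi\wedge\Lambda^1$ such that $\mathsf a_0\Pi(\xi)f-f$ is orthogonal to $\xi\wedge\Lambda^1$. The symbol $\Pi(\xi)$ is smooth and homogeneous of degree zero. It therefore defines a bounded operator $\Pi$ on $L^s(\R^n)$, and
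\[
d\,\Pi f=0,\qquad \dv(\mathsf a_0\Pi f)=\dv f .
\]
If $\|\mathsf a-\mathsf a_0\|_{L^\infty}$ is small, a Neumann series solves $e=\Pi(f-(\mathsf a-\mathsf a_0)e)$. This gives a closed 2-form $e$ with $\dv(\mathsf ae)=\dv f$ and $\|e\|_{L^s}\le C\|f\|_{L^s}$.

\emph{Step 2: one Newton step.}
Let $\frac12\le r-2\ell<r\le1$. Let $P$ be a closed 2-form on $B_r$ that is close to $F_0$ in $C^{1,1/2}$, and put $E=F-P$. Suppose that
\[
Y(P,r):=\int_{B_r}w(E)+\|\dv H_g(P)\|_{C^{1/2}(B_r)}^2
\]
is at most $1$, and denote it by $Y$. On $B_r$ set
\[
\mathsf a=DH_g(P),\qquad f=H_g(P)+\mathsf aE-H_g(F),
\]
and extend $\mathsf a$ by $\mathsf a_0$ and $f$ by zero. We have $|f|\le Cw(E)$. Interpolation between $L^1$ and $L^q$ gives $\|w(E)\|_{L^s}\le CY^{1-\sigma}$. So the form $e$ of Step 1 satisfies $\|e\|_{L^s}\le CY^{1-\sigma}$.

The form $h=E-e$ is closed, and
\[
\dv(\mathsf ah)=-\dv H_g(P)\quad\text{on }B_r,\qquad \|h\|_{L^s(B_r)}\le CY^{1/2}.
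\]
Locally write $h=db$ with $d^*b=0$. After we add the term $dd^*b=0$, the equation for $b$ satisfies the Legendre--Hadamard condition by Lemma \ref{lem:w} (4). Its coefficients are bounded in $C^{1,1/2}$. The interior $L^p$ and Schauder estimates on balls of radius $\ell$ give
\begin{equation}\label{eq:h}
\|h\|_{C^{1,1/2}(B_{r-\ell})}\le C\ell^{-n-2}Y^{1/2}.
\end{equation}

Put $P'=P+h$, and assume for the moment that $\|P'-F_0\|_{C^{1,1/2}(B_{r-\ell})}\le1/A$. Since $\dv H_g(P')=\dv\bigl(H_g(P+h)-H_g(P)-\mathsf ah\bigr)$, we have
\[
\|\dv H_g(P')\|_{C^{1/2}(B_{r-\ell})}\le C\ell^{-2n-4}Y .
\]
Also $F-P'=e$ and $w(e)\le C(w(E)+|h|^2)$. So the quantity \eqref{eq:m} for $P'$ on $B_{r-\ell}$ satisfies
\begin{equation}\label{eq:m'}
m'\le C\ell^{-2n-4}Y^{1-\sigma}.
\end{equation}
Assume also that $m'\le1$. Since $(1-\sigma)(1+\delta)\ge1+\delta/2$, the inequality \eqref{eq:cacc} gives
\begin{equation}\label{eq:rec}
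Y(P',r-2\ell)\le C\ell^{-N'}Y^{1+\delta/2},\qquad N'=N+4n+8 .
\end{equation}

\emph{Step 3: convergence.}
Start with $P_0=F_0$ and $r_0=1$. Apply Step 2 with $\ell_j=2^{-j-3}$ and $r_{j+1}=r_j-2\ell_j$, so that $r_j\downarrow\frac12$. This produces forms $P_{j+1}=P_j+h_j$ and numbers $Y_j=Y(P_j,r_j)$, with $Y_0\le C\eps$. We claim that, for small $\eps$, the construction can be continued indefinitely and
\[
Y_j\le2^{-2N'j/\delta}\,Y_0 .
\]
Suppose that this holds up to $j$. Then \eqref{eq:h} gives $\|h_i\|_{C^{1,1/2}}\le C2^{-i}Y_0^{1/2}$ for $i\le j$, and \eqref{eq:m'} gives $m'\le CY_0^{1/2}$. So all the smallness assumptions of Steps 1 and 2 hold. Now \eqref{eq:rec} gives $Y_{j+1}\le CY_0^{\delta/2}\,2^{-2N'j/\delta}Y_0$, which proves the claim.

Hence $P_j$ converges in $C^{1,1/2}(B_{1/2})$. The limit is $F$ because $Y_j\to0$, and summing the bounds on $h_j$ gives \eqref{eq:est}. Higher regularity follows from the Schauder estimates for $\dv H_g(db)=0$, $d^*b=0$.
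\end{proof}

\section{Minimal connections}\label{sec:min}

In this section we prove Theorem \ref{main:eps} (a). Although $v_g$ is not convex for $n\ge4$, its gradient is monotone when one of the two arguments is small.

\begin{lemma}\label{lem:mono}
There are $\kappa,c>0$ such that $\la H_g(P+E)-H_g(P),E\ra\ge c\,w(E)$ for all $E$ and all $|P|\le\kappa$.
\end{lemma}

\begin{proof}
Put $\beta=P+E$. There is $\kappa_0>0$ such that $v_g$ is uniformly convex on $\{|\beta|\le\kappa_0\}$. We take $\kappa\le\kappa_0/2$, and this settles the case $|\beta|\le\kappa_0$.

Suppose that $|\beta|>\kappa_0$, and let $\pm\ii\lambda_j$ be the nonzero eigenvalues of $\beta^\sharp$. Then
\[
\la H_g(\beta),\beta\ra=\sqrt{\det g}\;v_g(\beta)\sum_j\frac{\lambda_j^2}{1+\lambda_j^2}\ge c\,v_g(\beta).
\]
The other three terms of $\la H_g(\beta)-H_g(P),\beta-P\ra$ are bounded by $C\kappa v_g(\beta)$. We conclude by taking $\kappa$ small and using Lemma \ref{lem:w} (1).
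\end{proof}

\begin{proposition}\label{prop:min}
Let $F$ be the curvature of a smooth minimal connection on $B_1$, with $\int|F|^p\le\Lambda$ for some $p>n-1$. Then $F$ satisfies the superlinear Caccioppoli inequality at $0$, with constants depending only on $n,p,\Lambda$.
\end{proposition}

\begin{proof}
Use the notation of Definition \ref{def:cacc}, with $A\ge1/\kappa$. The radial homotopy formula gives a continuous $(n-2)$-form $\zeta$ on $B_r$ with $d\zeta=d*H_g(P)$ and $|\zeta|\le Cm$. Then
\[
\Theta=*\bigl(H_g(F)-H_g(P)\bigr)+\zeta
\]
is closed, and $|\Theta|\le C(|E|+w(E)+m)$. Choose $t\in(r-\ell,r)$ such that
\[
\int_{\partial B_t}\bigl(|E|+w(E)\bigr)\le\frac{Cm}\ell,\qquad\int_{\partial B_t}|E|^p\le\frac C\ell .
\]
Fix $p'\in(n-1,p)$ and define $\delta$ by $1/p'=\delta+(1-\delta)/p$. By Hodge theory and the Sobolev embedding on the sphere, $E|_{\partial B_t}$ has a primitive $a_t$ with
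\[
\sup|a_t|\le C\|E\|_{L^{p'}(\partial B_t)}\le C\ell^{-1}m^\delta .
\]
Since $n\ge3$, the form $a_t$ differs by an exact form from the restriction of any primitive of $E$. Lemma \ref{lem:mono} and Stokes' theorem now give
\[
c\int_{B_t}w(E)\le\int_{B_t}E\wedge\Theta+Cm^2=\int_{\partial B_t}a_t\wedge\Theta+Cm^2\le C\ell^{-2}m^{1+\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:eps} (a)]
Take normal coordinates at $x$ and rescale by $r$. For small $r_0$ the metric is as close to $g_0$ in $C^2$ as we wish. Since $v_g(F)\le C(1+|F|)^{n/2}$, the function $v_g(F)$ is bounded in $L^q$ for $q=2p/n>1$. Moreover $w(F)\approx v_g(F)-1$ and $H_g(0)=0$. The result follows from Propositions \ref{prop:min} and \ref{prop:iter} with $F_0=0$.
\end{proof}

\section{Calibrated connections}\label{sec:cal}

In this section we derive the equations satisfied by weak calibrated connections, and treat the case $p>n$. The following notion is a special case of the generalized calibrations of \cite{Koe}.

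\begin{definition}\label{def:cal}
For a smooth closed form $\Psi$ of mixed degree, let $\hat v(\beta)\vol_g$ be the component of degree $n$ of $\Psi\wedge e^\beta$. We call $\Psi$ a \textbf{calibration} if $\hat v(\beta)\le v_g(\beta)$ for all $\beta$. A closed 2-form $F$ with coefficients in $L^{\lfloor n/2\rfloor}$ is \textbf{calibrated} if $\hat v(F)=v_g(F)$ almost everywhere. A connection is calibrated if its curvature is.
\end{definition}

By \eqref{eq:assoc}, the calibration $\vol_g-\varphi$ gives the principal dDT connections, and its negative gives the other branch. On a ${\rm Spin}(7)$-manifold $(X,\Phi)$, the calibrations $\pm(\vol_g-\Phi+1)$ give the ${\rm Spin}(7)$-dDT connections \cite[Theorem 4.2]{KY}.

Let $T=(T^{ij})$ be the symmetric part of the matrix $\sqrt{\det(g+F)}\,(g+F)^{-1}$. It is positive definite. It is the tensor density corresponding to $v_g(F)(\id-F^\sharp F^\sharp)^{-1}$, which is the stress-energy tensor of \cite[\S3]{Kaw} plus the metric.

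\begin{lemma}\label{lem:cons}
A calibrated form $F$ is weakly minimal. It also satisfies the conservation law $\partial_jT^{ij}=-\Gamma^i_{jk}T^{jk}$ in the sense of distributions, where $\Gamma^i_{jk}$ are the Christoffel symbols of $g$.
\end{lemma}

\begin{proof}
By mollification, $e^F$ is closed. Almost everywhere, the functions $\hat v$ and $v_g$ have the same differential at $F$. Hence $\int\la H_g(F),db\ra=\int\Psi\wedge e^F\wedge db=0$ for every test 1-form $b$.

Let $\eta_t$ be the flow of a compactly supported vector field $u$. The form $\eta_{-t}^*\Psi-\Psi$ has a compactly supported primitive, so
\[
\int\bigl(v_g(\eta_t^*F)-v_g(F)\bigr)\vol_g\ge\int\Psi\wedge(\eta_t^*e^F-e^F)=\int(\eta_{-t}^*\Psi-\Psi)\wedge e^F=0 .
\]
The left side equals $\int\bigl(\sqrt{\det(\eta_{-t}^*g+F)}-\sqrt{\det(g+F)}\bigr)$. The $t$-derivative of this integrand is bounded by $Cv_g(F)$. Differentiating at $t=0$ gives $\int T^{ij}(L_ug)_{ij}=0$, which is the conservation law.
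\end{proof}

We will use the following observation twice. In the setting of Definition \ref{def:cacc}, let $\varrho\ge0$ be a $C$-Lipschitz function on $B_r$ with $\varrho\le C|E|$. Averaging over balls of radius $\frac12\ell m^{1/(n+1)}$ gives
\begin{equation}\label{eq:lip}
\sup_{B_{r-\ell/2}}\varrho\le C\ell^{-n}m^{1/(n+1)} .
\end{equation}
We also fix a cutoff function $0\le\chi\le1$, supported in $B_{r-\ell/2}$ and equal to $1$ on $B_{r-\ell}$, with $|d\chi|\le C/\ell$.

\begin{proposition}\label{prop:cal}
Let $F$ be calibrated on $B_1$, with $\|\Psi\|_{C^1}+\int|F|^p\le\Lambda$ for some $p>n$. Then $F$ satisfies the superlinear Caccioppoli inequality at any $F_0$, with constants depending only on $n,p,\Lambda,F_0$.
\end{proposition}

\begin{proof}
Put $U(\beta)=e^\beta/v_g(\beta)$. We recover $\beta$ from $U(\beta)$ as the quotient of its components of degrees two and zero. Hence $|U(F)-U(P)|\ge c\min\{1,|E|\}$, and so
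\[
c\,w(E)\le\tfrac12v_g(F)\,|U(F)-U(P)|_g^2=\hat v(F)-\la e^F,U(P)\ra_g=\sum_{k\ge0}\la\Xi_k,E^k\ra .
\]
The last expression comes from expanding $e^F=e^P\wedge e^E$. The forms $\Xi_k$ are bounded in $C^1$. We multiply by $\chi$ and integrate.

First, $\Xi_0=\hat v(P)-v_g(P)\le0$. Next, $\Xi_1$ is the gradient of $\hat v-v_g$ at $P$. This gradient vanishes at $F$, so $|\Xi_1|\le C|E|$. By \eqref{eq:lip}, the term $k=1$ contributes at most $C\ell^{-n}m^{1+1/(n+1)}$.

For $k\ge2$ we write $E^k=d(a\wedge E^{k-1})$, with $a$ as in \eqref{eq:prim}. Fix $p'\in(n,p)$. Then $\sup|a|\le C\|E\|_{L^{p'}}\le Cm^{\delta'}$ for some $\delta'>0$. After an integration by parts, each of these terms contributes at most $C\ell^{-1}m^{1+\delta'}$.
\end{proof}

\section{\texorpdfstring{$G_2$}{G2}-dDT connections}\label{sec:G2}

In this section we lower the exponent from $p>7$ to $p=3$ for principal dDT connections. The standard $G_2$-structure and its dual are
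\begin{align*}
\varphi_0&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi_0&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
For this structure $\hat v(\beta)=1-\frac12\la\beta^2,\psi_0\ra$. We write $v=v_{g_0}$, and we let $\cK=\{\beta\mid\hat v(\beta)=v(\beta)\}$ be the set of constant principal solutions.

\begin{theorem}\label{thm:G2}
For $F_0\in\cK$ and $\Lambda>0$ there are $\eps,C>0$ with the following property. Let $\varphi$ be a closed $G_2$-structure on $B_1$, and let $F\in L^3(B_1)$ be a closed principal solution of \eqref{eq:ddt}. If
\[
\int_{B_1}|F|^3\le\Lambda,\qquad\|\varphi-\varphi_0\|_{C^2}+\int_{B_1}w(F-F_0)\le\eps,
\]
then the conclusions of Proposition \ref{prop:iter} hold.
\end{theorem}

\subsection{A quadratic formula for the excess}
We call $\beta=c_1e^{23}+c_2e^{45}+c_3e^{67}$ \emph{diagonal}. For such a form put $\theta_k=\arctan c_k$ and $\theta=\theta_1+\theta_2+\theta_3$. Then
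\begin{equation}\label{eq:phase}
v(\beta)e^{\ii\theta}=\prod_k(1+\ii c_k)=\hat v(\beta)+\ii(c_1+c_2+c_3-c_1c_2c_3).
\end{equation}
By \cite[\S5.3]{Kaw}, every constant solution of \eqref{eq:ddt} is $G_2$-conjugate to a diagonal one with $\sin\theta=0$. The principal solutions are those with $\theta=0$. For the others $\theta=\pm\pi$, and then $v=\prod_k\sec\theta_k\ge8$ by the convexity of $\log\sec$.

\begin{proposition}\label{prop:quad}
There is a smooth $G_2$-equivariant map $\Omega:\Lambda^2\to\Lambda^4$ with the following property. If $\beta,\beta_0\in\cK$ and $|\beta_0|\le M$, then
\[
\la(\beta-\beta_0)^2,\Omega(\beta_0)\ra\ge c(M)\,w(\beta-\beta_0),\qquad c(M)>0 .
\]
\end{proposition}

\begin{proof}
Let $R(\beta)=(\id+\beta^\sharp)(\id-\beta^\sharp)^{-1}\in{\rm SO}(7)$ be the Cayley transform. Define an endomorphism $W(\beta)$ by
\[
\la W(\beta)x,y\ra=(2-\hat v(\beta))\la x,y\ra-\la x^\flat\wedge\beta^2,y^\flat\wedge\psi_0\ra-2\bigl(*(\beta\wedge\varphi_0)\bigr)(x,y).
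\]
This is an equivariant polynomial of degree two, and its quadratic part is a linear function of $\beta^2$.

Let $\beta$ be diagonal, and identify the plane spanned by $e_{2k},e_{2k+1}$ with $\C$. Two distinct monomials of $\psi_0$ share only two indices, so the middle term above is a diagonal matrix. We find that $W(\beta)e_1=\hat v(\beta)e_1$. For $\{i,j,k\}=\{1,2,3\}$, the map $W(\beta)$ acts on the $k$-th plane by
\begin{equation}\label{eq:W}
1-c_ic_j+c_k(c_i+c_j)-2\ii(c_i+c_j)=v(\beta)\bigl(e^{\ii(2\theta_k-\theta)}-\ii\sin\theta\bigr).
\end{equation}
To check the equality, expand $(1+\ii c_k)(1-\ii c_i)(1-\ii c_j)$ and use \eqref{eq:phase}. Since $R(\beta)$ acts on this plane by $e^{2\ii\theta_k}$, equivariance gives $W=vR$ on $\cK$.

Let $f$ be the real analytic function on $[0,\infty)$ with $f(c^2)=(1+c^2)\arctan(c)/c$. Thus $f(\tan^2\alpha)=2\alpha/\sin2\alpha\ge1$. For any $\beta_0\in\Lambda^2$ put
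\[
\mathsf t=f(-\beta_0^\sharp\beta_0^\sharp),\qquad R_0=R(\beta_0),\qquad
\mathsf q(\beta)=\tr\Bigl(\mathsf t\,\bigl(\hat v(\beta)\,\id-R_0^{-1}W(\beta)\bigr)\Bigr).
\]
The quadratic part of the polynomial $\mathsf q$ has the form $\la\beta^2,\Omega(\beta_0)\ra$. This defines $\Omega$.

Now let $\beta_0\in\cK$. We claim that $\mathsf q$ and its gradient vanish at $\beta_0$. We may assume that $\beta_0$ is diagonal, with angles $\theta_k^0$. Let $t_k$ be the eigenvalue of $\mathsf t$ on the $k$-th plane. For diagonal $\beta$, \eqref{eq:W} gives
\[
\mathsf q(\beta)=2v(\beta)\sum_kt_k\Bigl(\cos\theta-\cos(2\theta_k-2\theta_k^0-\theta)+\sin\theta\,\sin2\theta_k^0\Bigr).
\]
By the choice of $f$ we have $\sum_kt_k\sin2\theta_k^0=2\sum_k\theta_k^0=0$. Hence the restriction of $\mathsf q$ to diagonal forms vanishes to second order at $\beta_0$.

Consider the maximal torus of $G_2$ that rotates the three planes by angles with sum zero. It fixes $\beta_0$ and preserves $\mathsf q$, and the only 2-forms that it fixes are the diagonal ones. So the gradient of $\mathsf q$ at $\beta_0$ is diagonal, and the claim follows.

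Therefore $\mathsf q(\beta)=\la(\beta-\beta_0)^2,\Omega(\beta_0)\ra$ for all $\beta$. If $\beta\in\cK$, we also have
\[
\mathsf q(\beta)=v(\beta)\tr\bigl(\mathsf t(\id-R_0^{-1}R(\beta))\bigr)=\tfrac12v(\beta)\,\bigl|(R(\beta)-R_0)\,\mathsf t^{1/2}\bigr|^2 .
\]
The identity $2(\beta-\beta_0)^\sharp=(\id-\beta^\sharp)(R(\beta)-R_0)(\id-\beta_0^\sharp)$ gives $|R(\beta)-R_0|\ge c\min\{1,|\beta-\beta_0|\}$. Since $\mathsf t\ge\id$, the result follows from Lemma \ref{lem:w} (1).
\end{proof}

\subsection{Non-concentration of the curvature}
From now on $\varphi$ lies in a fixed small $C^2$ neighborhood of $\varphi_0$, and $F$ is a closed principal solution on $B_1$ with $\int|F|^3\le\Lambda$. Since $v_g(F)=\hat v(F)\le1+C|F|^2$, we have
\begin{equation}\label{eq:32}
\|v_g(F)\|_{L^{3/2}(B_1)}\le C .
\end{equation}
We use the following case of Serre's inequality \cite[Theorem 2.3]{Ser}. If $\mathsf A\in L^{5/4}(\R^5)$ is a compactly supported field of positive semi-definite symmetric $5\times5$ matrices with $\dv\mathsf A\in L^1$, then
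\begin{equation}\label{eq:serre}
\bigl\|(\det\mathsf A)^{1/5}\bigr\|_{L^{5/4}}\le C\|\dv\mathsf A\|_{L^1}.
\end{equation}

\begin{lemma}\label{lem:content}
Let $B_{2R}(x)\subset B_1$, and let $S\subset B_R(x)$ be a measurable set covered by $\mathsf n$ balls of radius $\rho$. Then
\[
\int_S|F|\le C\,\mathsf n^{1/5}\,\frac\rho R\int_{B_{2R}(x)}v_g(F).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\id-F^\sharp F^\sharp$ are $1$ and three double eigenvalues $\mu_1\ge\mu_2\ge\mu_3\ge1$, with $v_g(F)^2=\mu_1\mu_2\mu_3$. So the product of the five largest eigenvalues of $T$ is comparable to
\[
\frac{v_g(F)^5}{(\mu_2\mu_3)^2}=v_g(F)\,\mu_1^2\ge\mu_1^{5/2}\ge c|F|^5 .
\]
Hence $|F|\le C\sum_I(\det T_I)^{1/5}$, where $T_I$ runs over the principal $5\times5$ submatrices of $T$.

Fix $I$, and write points of $\R^7$ as $(x',x'')\in\R^I\times\R^2$. Let $\eta\ge0$ be supported in $B_{2R}(x)$ and equal to $1$ on $B_R(x)$, with $|d\eta|\le C/R$. Put $\mathsf A(x')=\int\eta\,T_I\,dx''$. Then $\mathsf A\in L^{3/2}$ by \eqref{eq:32}. Derivatives in $x''$ integrate to zero, so Lemma \ref{lem:cons} gives
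\[
\|\dv\mathsf A\|_{L^1}\le\frac CR\int_{B_{2R}(x)}v_g(F).
\]
Minkowski's determinant inequality gives $\int\eta\,(\det T_I)^{1/5}dx''\le(\det\mathsf A)^{1/5}$. The projection of $S$ to $\R^I$ lies in a set of measure at most $C\mathsf n\rho^5$. We integrate over this set and apply H\"older's inequality and \eqref{eq:serre}.
\end{proof}

\subsection{The Chern--Simons form}
Let $r,\ell,P,E,m$ be as in Definition \ref{def:cacc}. Constants may now depend on $F_0$ and $\Lambda$. The left side of \eqref{eq:cacc} is at most $m$. So in proving \eqref{eq:cacc} with $N=7$, we may assume that $m>0$ is smaller than any given constant and that
\begin{equation}\label{eq:small}
m^{1/4}\le\ell/100 .
\end{equation}
Fix the exponents
\[
\tau=\frac1{60},\qquad\gamma=\frac1{200},\qquad\delta=\frac\gamma{14}.
\]
Extend the functions $|E|$ and $w(E)$ by zero outside $B_r$. The measure $\nu$ with density $m^{-1}(|E|+w(E))+|E|^3$ has mass at most $C$. Consider the open set
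\[
\Sigma=\{x\mid\nu(B_\rho(x))>m^{-\gamma}\rho^4\text{ for some }\rho>0\}.
\]
By the Vitali covering lemma, $\Sigma$ is covered by balls whose radii $\rho_i$ satisfy
\begin{equation}\label{eq:Sigma}
\sum_i\rho_i^4\le Cm^\gamma .
\end{equation}
Let $a$ be the primitive of $E$ in \eqref{eq:prim}. We first show that the Chern--Simons form $a\wedge E$ is small away from $\Sigma$.

\begin{lemma}\label{lem:CS}
Put $G=B_{r-\ell/4}\setminus\Sigma$. Then $\int_G|a|\,|E|\le Cm^{1+1/100}$.
\end{lemma}

\begin{proof}
Let $u_\rho(x)=\rho^{-6}\int_{B_\rho(x)}|E|$. By \eqref{eq:prim} we have $|a|\le C\sum_\rho u_\rho$, where $\rho\le2$ runs over the integer powers of two. For $x\notin\Sigma$, the definition of $\Sigma$ and H\"older's inequality give
\begin{equation}\label{eq:u}
u_\rho(x)\le m^{1-\gamma}\rho^{-2},\qquad u_\rho(x)\le Cm^{-\gamma}.
\end{equation}
We estimate $\int_Gu_\rho|E|$ in three ranges of $\rho$.

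\emph{Large scales.} By the first bound in \eqref{eq:u}, the scales $\rho\ge m^{1/2-\tau}$ contribute at most $Cm^{1+2\tau-\gamma}$ in total.

\emph{Small scales.} Young's inequality and interpolation between $L^1$ and $L^3$ give
\[
\int u_\rho|E|\le C\rho\int|E|^2\le C\rho\,m^{1/2}.
\]
So the scales $\rho\le m^{1/2+\tau}$ contribute at most $Cm^{1+\tau}$ in total.

\emph{Intermediate scales.} Fix $\rho$ between $m^{1/2+\tau}$ and $m^{1/2-\tau}$, and let $S=\{x\in G\mid u_\rho(x)>m^\tau\}$. By the second bound in \eqref{eq:u},
\begin{equation}\label{eq:mid}
\int_Gu_\rho|E|\le m^{1+\tau}+Cm^{-\gamma}\left(|S|+\int_S|F|\right).
\end{equation}
For $x\in S$, H\"older's inequality gives $\int_{B_\rho(x)}|E|^3\ge c\,m^{3\tau}\rho^4$. So a $\rho$-separated subset of $S$ has at most $Cm^{-3\tau}\rho^{-4}$ points. Hence the $\rho$-neighborhood $S'$ of $S$ has measure
\begin{equation}\label{eq:S'}
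|S'|\le Cm^{-3\tau}\rho^3\le Cm^{3/2-6\tau}.
\end{equation}

For $x\in S$, let $R(x)$ be the largest $R$ such that $\int_{B_R(x)}w(E)\ge R^7$. The average of $|E|$ over $B_\rho(x)$ is at least $cm^{2\tau-1/2}$, which is large, and $|E|\le C(1+w(E))$. Thus $R(x)\ge\rho$. Since $x\notin\Sigma$, we also have
\[
R(x)^3\le m^{1-\gamma}.
\]
By \eqref{eq:small}, $B_{2R(x)}(x)\subset B_r$. The maximality of $R(x)$ gives $\int_{B_{2R(x)}(x)}v_g(F)\le CR(x)^7$.

By the Besicovitch covering theorem, $S$ is covered by countably many of these balls $B^i=B_{R_i}(x_i)$, with bounded overlap. In particular $\sum_iR_i^7\le Cm$. Let $\mathsf n_i$ be the cardinality of a maximal $\rho$-separated subset of $S\cap B^i$. Since $R_i\ge\rho$, we have $\mathsf n_i\rho^7\le C|S'\cap B^i|$. So $\sum_i\mathsf n_i\le Cm^{-3\tau}\rho^{-4}$ by \eqref{eq:S'}. Lemma \ref{lem:content} and H\"older's inequality now give
\begin{align*}
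\int_S|F|&\le C\rho\sum_i\mathsf n_i^{1/5}R_i^6\le C\rho\Bigl(\sum_i\mathsf n_i\Bigr)^{1/5}\Bigl(\sum_iR_i^{15/2}\Bigr)^{4/5}\\
&\le C\rho^{1/5}m^{-3\tau/5}\bigl(m^{(1-\gamma)/6}\,m\bigr)^{4/5}\le Cm^{\frac{31}{30}-\frac{4\tau}5-\frac{2\gamma}{15}} .
\end{align*}
With our choice of exponents, the right side of \eqref{eq:mid} is at most $Cm^{1.014}$. There are $O(\log(1/m))$ intermediate scales, so the lemma follows.
\end{proof}

The set $\Sigma$ may carry most of the excess. However, by \eqref{eq:Sigma} it misses most translates of a 3-dimensional set, and this is enough.

\begin{lemma}\label{lem:skel}
Let $Q$ be a coefficient of the 4-form $E^2$. Let $f$ be a Lipschitz function supported in $B_{r-\ell/2}$, with $|f|+\ell|df|\le C$. Then
\[
\left|\int fQ\right|\le C\ell^{-1}m^{1+\delta}.
\]
\end{lemma}

\begin{proof}
Put $s=\ell m^\delta/20$. Let $D=[0,s]^4$ be the cube in the coordinate 4-plane that corresponds to $Q$. For $z\in O:=B_{r-3\ell/8}$ we have $z+D\subset B_{r-\ell/4}$, and we set
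\[
J(z)=\int_{z+D}E^2=\int_DQ(z+y)\,dy .
\]
Since $\int|E^2|\le Cm$ and $f$ is Lipschitz,
\begin{equation}\label{eq:J}
\left|\int fQ-s^{-4}\int fJ\right|\le C\,\frac s\ell\,m\le Cm^{1+\delta}.
\end{equation}
We have $E^2=d(a\wedge E)$ with $a\wedge E\in L^1$. After mollifying $a\wedge E$, Stokes' theorem and Cartan's formula give the identities
\[
J(z)=\int_{z+\partial D}a\wedge E,\qquad\partial_jJ(z)=\int_{z+\partial D}i(\partial_j)E^2
\]
in $L^1(O)$. Thus $\|J\|_{L^1(O)}\le Cs^4m$ and $\|dJ\|_{L^1(O)}\le Cs^3m$. By the Sobolev inequality, $\|fJ\|_{L^{7/6}}\le Cs^3m$.

Let $O'$ be the set of $z\in O$ for which $z+\partial D$ meets $\Sigma$. The $\rho_i$-neighborhood of $\partial D$ has measure at most $C\rho_i^4$, so $|O'|\le Cm^\gamma$ by \eqref{eq:Sigma}. H\"older's inequality on $O'$ and Lemma \ref{lem:CS} on its complement give
\[
\int_{O'}|fJ|\le Cs^3m^{1+\gamma/7},\qquad\int_{O\setminus O'}|fJ|\le Cs^3\int_G|a|\,|E|\le Cs^3m^{1+1/100}.
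\]
Therefore $s^{-4}\int|fJ|\le Cs^{-1}m^{1+2\delta}\le C\ell^{-1}m^{1+\delta}$. Together with \eqref{eq:J}, this proves the lemma.
\end{proof}

\subsection{The \texorpdfstring{$\eps$}{epsilon}-regularity theorem}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
Since $\varphi$ is close to $\varphi_0$, there is a $G_2$-frame for $\varphi$ on $B_1$ that is bounded in $C^1$. We use it to transfer $\cK$ and $\Omega$ to each tangent space. Let $\varrho(x)$ be the $g$-distance from $P(x)$ to $\cK$, and let $P'(x)\in\cK$ be a nearest point. Since $0\in\cK$, the form $P'$ is bounded. The function $\varrho$ is $C$-Lipschitz and satisfies $\varrho\le C|E|$.

By Lemma \ref{lem:w} (2) and Proposition \ref{prop:quad}, almost everywhere we have
\begin{align*}
c\,w(E)&\le\la(F-P')^2,\Omega(P')\ra_g+C\varrho^2\\
&\le\la E^2,\Omega(P)\ra_g+C\varrho\,\bigl(|E|+w(E)\bigr).
\end{align*}
Multiply by $\chi$ and integrate. The coefficients of $\Omega(P)$ are bounded in $C^1$, so Lemma \ref{lem:skel} applies to the first term. We estimate the second by \eqref{eq:lip}. This gives
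\[
\int_{B_{r-\ell}}w(E)\le C\ell^{-1}m^{1+\delta}+C\ell^{-7}m^{1+1/8},
\]
which implies \eqref{eq:cacc}. By Lemma \ref{lem:cons} and \eqref{eq:32}, Proposition \ref{prop:iter} applies with $q=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:eps} (b)]
A smooth solution on a ball that is not principal has $v_g(F)\ge8$ everywhere. This is excluded when $\eps$ is small. Take normal coordinates at $x$ in which $\varphi(x)=\varphi_0$, rescale by $r$, and apply Theorem \ref{thm:G2} with $F_0=0$.
\end{proof}

\section{The compactness theorems}\label{sec:cpt}

We prove Theorems \ref{main:cpt} and \ref{main:cal} together. In the first case put $p=3$, $q=3/2$ and $\Psi_k=\vol_{g_k}-\varphi_k$. In the second put $q=2p/n$. In both cases $e^{F_k}$ is bounded in $L^q$, and $q>1$.

\begin{proof}[Proof of Theorems \ref{main:cpt} and \ref{main:cal}]
\emph{Step 1: weak convergence.}
Fix a smooth connection $\nabla^0$ and write $\nabla_k=\nabla^0+\ii a_k$. After gauge transformations, $d^*a_k=0$ with respect to $g$, and the harmonic parts of the $a_k$ are bounded. Then $a_k$ is bounded in $W^{1,p}$. Pass to a weakly convergent subsequence. Let $\nabla$ be the limit and $F$ its curvature.

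Locally $F_k=db_k$, where $b_k$ converges strongly in $L^p$. We have $F_k^j=d(b_k\wedge F_k^{j-1})$ for $j\le\lfloor n/2\rfloor\le p$. By induction on $j$, it follows that $F_k^j\to F^j$ as distributions. Hence $e^{F_k}\to e^F$ weakly in $L^q$.

\emph{Step 2: strong convergence.}
Since $F_k$ is calibrated and $(g_k,\Psi_k)\to(g,\Psi)$, we have $\int v_g(F_k)\vol_g\to\int\hat v(F)\vol_g$. With $U(\beta)=e^\beta/v_g(\beta)$ as before, it follows that
\begin{align*}
\frac12\int_Xv_g(F_k)\,|U(F_k)-U(F)|_g^2\,\vol_g&=\int_X\bigl(v_g(F_k)-\la e^{F_k},U(F)\ra_g\bigr)\vol_g\\
&\longrightarrow\int_X\bigl(\hat v(F)-v_g(F)\bigr)\vol_g\le0 .
\end{align*}
The left side is nonnegative. Hence $F$ is calibrated and $U(F_k)\to U(F)$ in $L^2$. In particular $F_k\to F$ in measure. By the uniform bounds, $F_k\to F$ in $L^s$ for $s<p$, and $e^{F_k}\to e^F$ in $L^1$. Together with the elliptic estimate for $d+d^*$, this proves (1).

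\emph{Step 3: smooth convergence.}
Pass to a subsequence such that $|F_k|^p\vol_g$ converges weakly to a finite measure $\mu$. Almost every $x\in X$ has the following three properties:
\begin{itemize}
\item $x$ is a Lebesgue point of $e^F$;
\item $\hat v(F(x))=v_g(F(x))$;
\item $\limsup_{r\to0}r^{-n}\mu(\overline{B_r(x)})<\infty$.
\end{itemize}
Fix such a point. Take normal coordinates at $x$, with $\varphi(x)=\varphi_0$ in the first case, and put $F_0=F(x)$. By the third property there is $\Lambda$ such that, for each small $r$, we have $r^{-n}\int_{B_r(x)}|F_k|^p\le\Lambda$ for all large $k$. Let $\eps$ be the constant given for $F_0$ and $\Lambda$ by Theorem \ref{thm:G2} in the first case, and by Propositions \ref{prop:cal} and \ref{prop:iter} in the second.

We have $w(F_k-F_0)\le|e^{F_k-F_0}-1|\le C|e^{F_k}-e^{F_0}|$. So Step 2 and the first property give
\[
\lim_{r\to0}\;\limsup_{k\to\infty}\;\frac1{r^n}\int_{B_r(x)}w(F_k-F_0)=0 .
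\]
Fix a small $r$ and rescale by it. For all large $k$, the hypotheses of the $\eps$-regularity theorem are then satisfied. Hence the $F_k$ are smooth near $x$, with uniform bounds on all derivatives, and they converge smoothly to $F$ there.

Let $X\setminus Z$ be the set of points having a neighborhood on which this happens. It is open and has full measure. Since $d^*a_k=0$, the forms $a_k$ also converge smoothly on it. This proves (2).
\end{proof}

The argument for the curvatures is local. So the partial regularity statement also holds when $X$ is not compact.

\appendix
\section{The role of the integrability hypothesis}\label{sec:ex}

The complex Monge--Amp\`ere operator is classically unstable under $L^1$ convergence \cite{Lel}. A construction in the same spirit shows that the local results above fail for $p=1$.

Let $B\subset\C^2$ be the unit ball, with K\"ahler form $\omega$, and fix $\alpha\in(0,\pi/2)$. Let $u$ be a smooth plurisubharmonic function with $\det(u_{j\bar k})=1$, and let $h_1,h_2$ be the eigenvalues of $(u_{j\bar k})$. The closed form
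\[
F_u=\frac1{\sin\alpha}\left(\frac{\ii}2\partial\bar\partial u-\cos\alpha\;\omega\right)
\]
has eigenvalues $c_j=(h_j-\cos\alpha)/\sin\alpha$, and
\[
(1+\ii c_1)(1+\ii c_2)=e^{\ii\alpha}\,\frac{h_1+h_2-2\cos\alpha}{\sin^2\alpha}.
\]
So $F_u$ solves the deformed Hermitian Yang--Mills equation, and it is minimal by \cite[\S5.2]{Kaw}. Its pullback to $B\times\R^{n-4}$ is also minimal. By \eqref{eq:phase}, $F_u-\tan\alpha\;e^{67}$ is a principal dDT solution on $\R\times B\times\C$. In each case the volume density is an affine function of $\Delta u$. It is smallest for $u=|z|^2$, and its value $v_\alpha$ there tends to $1$ as $\alpha\to0$.

Choose a dense sequence $(\zeta_j)$ in the unit disc, and put
\[
l_k=\frac1{k^2}\sum_{j\le k}\log\frac{|z_2-\zeta_j|}2 .
\]
A smooth truncation of $l_k$ gives $f_k\in C^\infty(\overline B)$ with $l_k\le f_k\le0$, and with $f_k=-k$ wherever $l_k=-\infty$. By \cite{CKNS} there is a smooth solution $u_k$ as above with boundary values $|z|^2+f_k$. The comparison principle, applied to smooth plurisubharmonic functions decreasing to $l_k$, gives
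\[
|z|^2+l_k\le u_k\le|z|^2 .
\]
Hence $u_k\to|z|^2$ in $L^1$. The volume densities are at least $v_\alpha$ and converge to $v_\alpha$ as distributions, so they converge in $L^1_{\rm loc}$.

On the other hand, the maximum principle gives $u_k\le1-k$ on the disc $\{z_2=\zeta_j\}$ for each $j\le k$. If the curvatures were bounded on some open set along a subsequence, then $\Delta u_k$ would be bounded there, and $u_k$ would be locally bounded. This is a contradiction. Thus the supremum of the curvature tends to infinity on every open set, although the normalized volume on compact subsets can be made arbitrarily small.

\end{document}
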